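# Two-sided a posteriori error bounds in the maximum norm in time for fully discrete *hp*-discontinuous Galerkin timestepping methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $hp$-version discontinuous Galerkin (DG) timestepping, combined with conforming Galerkin methods in space, for abstract linear parabolic problems. We construct an estimator that bounds the $L_\infty(I;H)$-error from above and from below, up to data oscillation. No condition is placed on the time steps, the temporal degrees, the spatial spaces or their changes. The lower bound has an absolute constant, and the upper bound loses only the square root of a logarithm, which is sharp for this estimator. The analysis rests on integrating the elliptic residual over dyadic time windows before taking norms. We prove that estimators assembled from time-local indicators cannot achieve such a result. Under parabolic scaling and further conditions, we remove the logarithm. For the heat equation we give a fully computable version.

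## 1. Introduction

An adaptive method for an evolution problem needs two guarantees from its estimator. An upper bound certifies the computed solution, and a lower bound ensures that refinement is requested only when the error is large. Both are especially relevant to $hp$-DG timestepping [SS00], where steps, degrees and spatial meshes may vary strongly within one computation.

For the $L_\infty(I;L_2)$-norm, upper bounds are well developed. Eriksson and Johnson [EJ91] obtained them by duality for low-order DG methods, with a factor $(1+\log(t_n/\tau_n))^{1/2}$. Elliptic reconstruction [MN03, LM06, LMP15] and time reconstruction [MN06, SW10] were combined by Georgoulis, Lakkis and Wihler [GLW21] into an upper bound for the fully discrete $hp$-DG method with mesh change. That bound is our starting point. Later work treats long times [Sut20], non-hierarchical spaces [CGS21] and BDF methods [Kar26]. Logarithm-free upper bounds in the spatial maximum norm are given in [KL17].

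Lower bounds are known in other norms; see the survey [Sme25]. They hold unconditionally in $L_2(I;H^1)\cap H^1(I;H^{-1})$ [Ver03, ESV17]. The results for $L_2(I;H^1)$ [ESV19] and for the energy norm [Sme26] require $h^2\lesssim\tau$. We know of no earlier estimator proved to be both reliable and efficient for the fully discrete $L_\infty(I;L_2)$-error.

In this paper we construct an estimator $\eta$ such that, in the full generality of [GLW21],

$$
\tfrac1{23}\,\eta-\mathrm{osc}\;\le\;\|u-U\|_{L_\infty(I;H)}\;\le\;(17+8\sqrt L)\,\eta+\mathrm{osc},
\qquad L\le\max_n\log\frac{2(r_n+1)^2t_n}{\tau_n}.
$$

This is Theorem 4.5. Here $\mathrm{osc}$ is the effect of approximating the data, and $L$ does not grow with the final time once that time exceeds the relaxation time of the problem. The estimator is dominated by the jump and elliptic terms of [GLW21] alone. The accumulated time and space indicators of that work are not needed.

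We complement this with three results.

- Every upper bound built from time-local indicators, including that of [GLW21], overestimates some errors by a factor of at least $c\tau^{-1/2}$ (Proposition 7.1).
- The factor $\sqrt L$ cannot be improved for our estimator, or for any other that sees only the elliptic residual and the norms of the jumps (Proposition 7.2).
- If $h_n^2\lesssim\tau_n/(r_n+1)^2$, then under mild further conditions the classical residual estimator is equivalent to the error without a logarithm, uniformly in the temporal degrees and under arbitrary mesh change (Corollary 6.4).

Several ingredients come from earlier work. The reconstructions are those of [MN06, SW10, GLW21]. The smoothing estimate that produces $\sqrt L$ follows [EJ91], and the use of temporal orthogonality to gain decay goes back to [EJT85]. Pairing a dyadic time scale with a shifted elliptic operator is familiar from wavelet-in-time methods for Hilbertian space-time norms [SS09, And16, SVW21]. The new step is to use running integrals of the residual in these shifted norms to characterize the maximum-in-time error.

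**Outline.** Section 2 fixes the problem and the scheme, and §3 introduces the reconstructions and the indicators. The two-sided bound is proved in §4 and a logarithm-free bound in §5. Finite elements are treated in §6 and optimality in §7.

## 2. Model problem and space-time discretization

### 2.1. Abstract setting

Let $X\hookrightarrow H\hookrightarrow X'$ be a Gelfand triple of real Hilbert spaces. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$, and $\langle\cdot,\cdot\rangle$ for the duality pairing. Let $A:X\to X'$ be bounded and self-adjoint, with $\langle Av,v\rangle\ge\alpha\|v\|_X^2$ for some $\alpha>0$. Given $I=(0,T]$, $u_0\in H$ and $f\in L_2(I;X')$, let $u\in H^1(I;X')\cap L_2(I;X)\subset C(\bar I;H)$ solve

$$u'+Au=f,\qquad u(0)=u_0. \tag{2.1}$$

Let $\lambda_1>0$ be a lower bound for the spectrum of $A$ in $H$. Functions of $A$ are defined by the spectral theorem, and $S(t):=\exp(-tA)$. For $\sigma>0$ and $g\in X'$ we set

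$$\|g\|_\sigma:=\|(1+\sigma A)^{-1}g\|.$$

This norm is nonincreasing in $\sigma$, and for $v\in X$ and $g\in X'$,

$$\|v\|_\sigma\le\|v\|,\qquad \sigma\|Av\|_\sigma\le\|v\|,\qquad \|S(\sigma)g\|\le\|g\|_\sigma. \tag{2.2}$$

All integrations by parts involving $S$ are justified as follows. Apply the spectral projection onto $[\lambda_1,\Lambda]$, which makes $A$ bounded and increases none of these norms, and then let $\Lambda\to\infty$.

### 2.2. The fully discrete scheme

Let $0=t_0<\dots<t_N=T$, $I_n=(t_{n-1},t_n]$ and $\tau_n=t_n-t_{n-1}$. Choose degrees $r_n\ge0$ and finite-dimensional spaces $\mathbb X_n\subset X$, with $H$-orthogonal projections $\pi_n$. The DG solution is defined by $U(0)=\pi_0u_0$, $U|_{I_n}\in\mathbb P^{r_n}(I_n;\mathbb X_n)$ and

$$\int_{I_n}\big[(U',V)+\langle AU,V\rangle\big]\,dt+(J_n,V(t_{n-1}^+))=\int_{I_n}\langle f,V\rangle\,dt \tag{2.3}$$

for all $V\in\mathbb P^{r_n}(I_n;\mathbb X_n)$, where $J_n:=U(t_{n-1}^+)-U(t_{n-1})$.

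### 2.3. Data oscillation

Let $\bar f|_{I_n}\in\mathbb P^{r_n}(I_n;X')$ be any approximation of $f$ that leaves the right-hand side of (2.3) unchanged. One example is the space-time projection $\Pi f$ onto the discrete space, used in [GLW21]. Let $\bar u$ solve (2.1) with data $\bar f$ and $\pi_0u_0$, and set

$$\mathrm{osc}:=\|u-\bar u\|_{L_\infty(I;H)}.$$

The energy estimate gives

$$\mathrm{osc}\le\|u_0-\pi_0u_0\|+(2\alpha)^{-1/2}\|f-\bar f\|_{L_2(I;X')},$$

and these are the data terms of [GLW21]. If $f-\bar f\in L_1(I;H)$, Duhamel's formula allows the last term to be replaced by $\sup_t\int_0^t\exp(-\lambda_1(t-s))\|(f-\bar f)(s)\|\,ds$.

## 3. Reconstructions

### 3.1. Time reconstruction

Let $\ell_n:=\frac12(-1)^{r_n}(P_{r_n}-P_{r_n+1})$, where $P_k$ is the Legendre polynomial mapped to $\bar I_n$. Then

$$\ell_n(t_{n-1})=1,\qquad\ell_n(t_n)=0,\qquad|\ell_n|\le1,$$

and $\ell_n$ is orthogonal to all polynomials of degree less than $r_n$. The time reconstruction of [MN06, SW10] is

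$$\widehat U:=U-\ell_nJ_n\quad\text{on }I_n,\qquad \widehat U(0):=U(0).$$

It is continuous on $\bar I$. Integration by parts shows that $\int_{I_n}(\widehat U',V)\,dt$ equals the sum of the derivative and jump terms in (2.3).

We will use the length

$$\delta_n:=\frac{\tau_n}{2(r_n+1)^2}.$$

Markov's inequality, applied after composition with linear functionals, gives for any normed space $Z$

$$\delta_n\sup_{I_n}\|q'\|_Z\le\sup_{I_n}\|q\|_Z\qquad\text{for }q\in\mathbb P^{r_n+1}(I_n;Z). \tag{3.1}$$

### 3.2. Elliptic reconstruction

Define the *elliptic residual* and the *elliptic reconstruction* by

$$R:=\bar f-\widehat U'-AU,\qquad\widetilde U:=U+A^{-1}R.$$

For $\bar f=\Pi f$, this $\widetilde U$ is the reconstruction of [GLW21]. On $I_n$ the residual is a polynomial of degree at most $r_n$, so (2.3) implies

$$\langle R(t),v\rangle=0\qquad\text{for }v\in\mathbb X_n,\ t\in I_n. \tag{3.2}$$

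### 3.3. Time windows and indicators

Set

$$\rho_n:=\min\{t_n,\max\{\delta_n,1/\lambda_1\}\},\qquad L:=\max_n\log(\rho_n/\delta_n)\ge0.$$

A *window* is an interval $B=[k\sigma,(k+1)\sigma]$, with $\sigma\in2^{\mathbb Z}$, $k\in\mathbb N_0$ and $k\sigma<T$, such that

$$\delta_n\le\sigma<2\rho_n\quad\text{and}\quad\operatorname{dist}(B,I_n)\le\sigma\qquad\text{for some }n.$$

There are finitely many windows. We define

$$
\begin{aligned}
\eta^{\rm jump}&:=\max_n\|J_n\|,\\
\eta^{\rm step}&:=\max_n\,\sup_{t\in I_n}\,\delta_n\|R(t)\|_{\delta_n},\\
\eta^{\rm win}&:=\max_{B=[k\sigma,(k+1)\sigma]}\ \sup_{t\in B\cap\bar I}\Big\|\int_{k\sigma}^tR\,ds\Big\|_\sigma,
\end{aligned}
$$

and

$$\eta:=\eta^{\rm jump}+\eta^{\rm step}+\eta^{\rm win}.$$

### 3.4. Remark (elliptic estimators)

Each norm $\|g\|_\sigma$ above is the $H$-norm of the solution of a stationary problem $z+\sigma Az=g$ with known data. Any two-sided estimator for it may be substituted, at the cost of its constants. Proposition 6.2 provides one for the heat equation.

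## 4. $L_\infty(I;H)$-norm a posteriori error analysis

### 4.1. Error-residual relation

Put $e:=\bar u-U$ and $\hat e:=\bar u-\widehat U$, and let $M$ and $\widehat M$ be the suprema of $\|e\|$ and $\|\hat e\|$ on $\bar I$. The function $\hat e$ is continuous, $e(0)=\hat e(0)=0$, and $|M-\widehat M|\le\eta^{\rm jump}$. On each $I_n$,

$$\hat e'+Ae=R,\qquad \hat e'+A\hat e=G:=R+\ell_nAJ_n. \tag{4.1}$$

Here $G$ has degree at most $r_n+1$ on $I_n$, and by (2.2),

$$\delta_n\sup_{I_n}\|G\|_{\delta_n}\le\omega:=\eta^{\rm step}+\eta^{\rm jump}. \tag{4.2}$$

### 4.2. Lemma (lower bounds)

*We have $\eta^{\rm jump}\le2M$, $\eta^{\rm win}\le7M$ and $\eta^{\rm step}\le14M$.*

*Proof.* The first bound follows from $J_n=e(t_{n-1})-e(t_{n-1}^+)$, and it implies $\widehat M\le3M$. For $0\le b-a\le\sigma$, integrate the first identity in (4.1) and use (2.2):

$$\Big\|\int_a^bR\,ds\Big\|_\sigma=\Big\|\hat e(b)-\hat e(a)+A\int_a^be\,ds\Big\|_\sigma\le2\widehat M+M\le7M. \tag{4.3}$$

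This bounds $\eta^{\rm win}$.

Next, consider the polynomial $w:=\delta_n(1+\delta_nA)^{-1}R$ on $\bar I_n$, and let $\|w\|$ be maximal at $t^\star$. Choose a subinterval of $\bar I_n$ of length $\delta_n$ containing $t^\star$. By (4.3), the mean of $w$ over it has norm at most $7M$. By (3.1), this mean differs from $w(t^\star)$ by at most

$$\tfrac12\delta_n\sup_{I_n}\|w'\|\le\tfrac12\|w(t^\star)\|.$$

Hence $\|w(t^\star)\|\le14M$. ∎

### 4.3. Lemma (short-time bound)

*Let $q\in\mathbb P^{r_n+1}(I_n;X')$ and $[a,t]\subset\bar I_n$ with $t-a\le\delta_n$. Then*

$$\Big\|\int_a^tS(t-s)q(s)\,ds\Big\|\le4\delta_n\sup_{I_n}\|q\|_{\delta_n}.$$

*Proof.* Let $w:=\delta_n(1+\delta_nA)^{-1}q$, so that $q=\delta_n^{-1}w+Aw$. Since $\partial_sS(t-s)=AS(t-s)$, the integral equals

$$w(t)-S(t-a)w(a)+\int_a^tS(t-s)\big(\delta_n^{-1}w-w'\big)(s)\,ds.$$

By (3.1), each of the four contributions has norm at most $\sup_{I_n}\|w\|$. ∎

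### 4.4. Lemma (sliding averages)

*For $t\in I_n$ and $\delta_n\le\delta\le\min\{t,\rho_n\}$,*

$$\Big\|\int_{t-\delta}^tG\,ds\Big\|_{2\delta}\le\nu:=3\eta^{\rm win}+\tfrac12\eta^{\rm jump}.$$

*Proof.* By (2.2), the part $G-R$ contributes at most $\frac12\eta^{\rm jump}$. Choose $\sigma\in2^{\mathbb Z}$ with $\delta\le\sigma<2\delta$, and $k$ with $k\sigma<t\le(k+1)\sigma$. Then $[k\sigma,(k+1)\sigma]$ is a window, and so is its left neighbour if $k\ge1$.

If $t-\delta\ge k\sigma$, then $\int_{t-\delta}^t=\int_{k\sigma}^t-\int_{k\sigma}^{t-\delta}$. Otherwise $k\ge1$ and

$$\int_{t-\delta}^t=\int_{k\sigma}^t+\int_{(k-1)\sigma}^{k\sigma}-\int_{(k-1)\sigma}^{t-\delta}.$$

In both cases $\|\int_{t-\delta}^tR\,ds\|_\sigma\le3\eta^{\rm win}$. Finally, $\|\cdot\|_{2\delta}\le\|\cdot\|_\sigma$. ∎

We can now prove the main result.

### 4.5. Theorem (two-sided $L_\infty(I;H)$-norm a posteriori bound)

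*For every time partition, all degrees $r_n\ge0$ and all spaces $\mathbb X_n\subset X$,*

$$\tfrac1{23}\,\eta-\mathrm{osc}\le\|u-U\|_{L_\infty(I;H)}\le(17+8\sqrt L)\,\eta+\mathrm{osc}. \tag{4.4}$$

*Proof.* The error differs from $M$ by at most $\mathrm{osc}$, so Lemma 4.2 gives the lower bound.

For the upper bound, first let $t\in[t_{n-1}+\delta_n,t_n]$, and set $\rho:=\min\{t,\max\{\delta_n,1/\lambda_1\}\}\in[\delta_n,\rho_n]$. Duhamel's formula reads

$$\hat e(t)=S(\rho)\hat e(t-\rho)+\int_0^{\delta_n}S(\delta)G(t-\delta)\,d\delta+\int_{\delta_n}^\rho S(\delta)G(t-\delta)\,d\delta.$$

Either $\rho=t$ or $\rho\ge1/\lambda_1$, so the first term has norm at most $\exp(-1)\widehat M$. The second has norm at most $4\omega$, by Lemma 4.3 and (4.2).

For the third term, put $\Phi(\delta):=\int_{t-\delta}^tG\,ds$. Then $\Phi'(\delta)=G(t-\delta)$, and integration by parts turns this term into

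$$S(\rho)\Phi(\rho)-S(\delta_n)\Phi(\delta_n)+\int_{\delta_n}^\rho AS(\delta)\Phi(\delta)\,d\delta. \tag{4.5}$$

Since $(1+2x)\exp(-x)\le\frac54$ for $x\ge0$, Lemma 4.4 gives $\|S(\rho)\Phi(\rho)\|\le\frac54\nu$. From (2.2) and (4.2) we get $\|S(\delta_n)\Phi(\delta_n)\|\le\omega$.

To bound the integral in (4.5), test it with $v\in H$, $\|v\|=1$. The spectral theorem gives

$$\int_0^\infty\delta\,\|(1+2\delta A)AS(\delta)v\|^2\,d\delta=\int_0^\infty x(1+2x)^2\exp(-2x)\,dx=\frac{11}4.$$

By Lemma 4.4 and the Cauchy–Schwarz inequality, therefore,

$$
\begin{aligned}
\Big|\int_{\delta_n}^\rho(AS(\delta)\Phi(\delta),v)\,d\delta\Big|
&\le\nu\int_{\delta_n}^\rho\|(1+2\delta A)AS(\delta)v\|\,d\delta\\
&\le\nu\Big(\frac{11}4\int_{\delta_n}^\rho\frac{d\delta}\delta\Big)^{1/2}\le\frac53\sqrt L\,\nu.
\end{aligned}
$$

Altogether,

$$\|\hat e(t)\|\le\exp(-1)\widehat M+5\omega+\big(\tfrac54+\tfrac53\sqrt L\big)\nu. \tag{4.6}$$

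In particular, (4.6) holds at every time node, trivially so at $t_0$.

For the remaining times $t\in(t_{n-1},t_{n-1}+\delta_n)$, Duhamel's formula from $t_{n-1}$ and Lemma 4.3 give $\|\hat e(t)\|\le\|\hat e(t_{n-1})\|+4\omega$. Taking the supremum over all $t$, we obtain

$$(1-\exp(-1))\widehat M\le9\omega+\big(\tfrac54+\tfrac53\sqrt L\big)\nu\le(10+5\sqrt L)\,\eta.$$

Since $(1-\exp(-1))^{-1}<\frac85$ and $M\le\widehat M+\eta$, the upper bound follows. ∎

### 4.6. Remark (comparison with [GLW21])

Since $R=A(\widetilde U-U)$, inequality (2.2) shows that

$$\max\{\eta^{\rm step},\eta^{\rm win}\}\le\|\widetilde U-U\|_{L_\infty(I;H)}.$$

Up to the factor $C(1+\sqrt L)$, the jump, elliptic and data terms of [GLW21, §5] therefore already bound the error. Neither $X'$-norm estimators nor time derivatives of the elliptic error are required.

More generally, the lower bound shows that our upper bound is within a factor $C(1+\sqrt L)$ of *every* valid upper bound, up to oscillation. For a particular solution another bound may still be smaller by such a factor.

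### 4.7. Remark (locality and size of $L$)

The proof of Lemma 4.2 is local in time. Each indicator is controlled by the supremum of $\|e\|$ over the closures of the time intervals that it involves.

On geometrically graded partitions, $t_n/\tau_n$ is bounded. In that case $L\le C+2\max_n\log(r_n+1)$, however small the first step is.

## 5. A logarithm-free bound

For $r_n\ge1$ the windows can be traded for a weaker norm of the elliptic error. Given $0<\theta\le1$, define

$$\eta^{\rm low}:=\max_n\sup_{I_n}\|(\delta_nA)^{-\theta}(\widetilde U-U)\|,\qquad
\Gamma_\theta:=\max_n\sum_{m=1}^n\Big(\frac{\tau_m}{t_n-t_{m-1}}\Big)^{1+\theta}.$$

Suppose that $\tau_m\le c\,\tau_k$ whenever $m\le k$. Then $t_n-t_{m-1}\ge(n-m+1)\tau_m/c$, and so

$$1\le\Gamma_\theta\le c^{1+\theta}(1+1/\theta).$$

This covers quasi-uniform partitions and all partitions with nondecreasing steps.

### 5.1. Theorem (logarithm-free upper bound)

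*If $r_n\ge1$ for all $n$, then*

$$\|u-U\|_{L_\infty(I;H)}\le21\,\theta^{-1}\Gamma_\theta\big(\eta^{\rm jump}+\eta^{\rm step}+\eta^{\rm low}\big)+\mathrm{osc}.$$

*Proof.* Denote the sum in brackets by $\eta_*$, and let $Q_m(t):=\int_{t_{m-1}}^tS(t-s)G(s)\,ds$ for $t\in I_m$. Since $x^\beta\exp(-x)\le1$ for $1\le\beta\le2$,

$$\|S(\delta)R(s)\|\le\delta_m^\theta\,\delta^{-1-\theta}\eta^{\rm low}\qquad\text{for }s\in I_m,\ \delta>0. \tag{5.1}$$

The term $\ell_mAJ_m$ contributes at most $\|J_m\|$ to $\|Q_m(t)\|$, because $|\int_{t_{m-1}}^t\lambda\exp(-\lambda(t-s))\ell_m(s)\,ds|\le1$ for all $\lambda>0$. For the term $R$, use Lemma 4.3 where $t-s\le\delta_m$ and (5.1) elsewhere. This gives

$$\|Q_m(t)\|\le\eta^{\rm jump}+4\eta^{\rm step}+\theta^{-1}\eta^{\rm low}\le4\theta^{-1}\eta_*. \tag{5.2}$$

Now let $d\ge\tau_m$. By (5.1), $R$ contributes at most $(\tau_m/d)^{1+\theta}\eta^{\rm low}$ to $\|S(d)Q_m(t_m)\|$. As $\ell_m$ has mean zero, the contribution of the jump is

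$$\Big\|\int_{I_m}\ell_m(s)\big[AS(d+t_m-s)-AS(d)\big]J_m\,ds\Big\|\le(\tau_m/d)^2\|J_m\|.$$

Combining these bounds with (5.2), we find for every $d\ge0$ that

$$\|S(d)Q_m(t_m)\|\le4\theta^{-1}\min\{1,\tau_m/d\}^{1+\theta}\eta_*\le16\,\theta^{-1}\Big(\frac{\tau_m}{d+\tau_m}\Big)^{1+\theta}\eta_*.$$

Since $\hat e(t_n)=\sum_{m\le n}S(t_n-t_m)Q_m(t_m)$, it follows that $\|\hat e(t_n)\|\le16\,\theta^{-1}\Gamma_\theta\eta_*$. On $I_n$ we have $\|\hat e(t)\|\le\|\hat e(t_{n-1})\|+\|Q_n(t)\|$. Now (5.2) and $M\le\widehat M+\eta_*$ complete the proof. ∎

## 6. Computable bounds for the heat equation

### 6.1. Finite element setting

Let $\Omega\subset\mathbb R^2$ or $\mathbb R^3$ be a bounded convex polytope, and take $H=L_2(\Omega)$, $X=H_0^1(\Omega)$ and $A=-\Delta$. The meshes $\mathcal T_n$ belong to a uniformly shape-regular family of conforming simplicial meshes that is closed under taking coarsest common refinements (overlays). Newest vertex bisection produces such families.

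Let $\mathbb X_n$ be the Lagrange space of degree $p\ge1$ on $\mathcal T_n$. Let $\bar f(t)$ be piecewise polynomial of degree at most $p$ on $\mathcal T_n$ for $t\in I_n$. No relation between successive meshes is assumed. In this section, hidden constants depend only on the dimension, the shape regularity and $p$, unless stated otherwise.

Every functional appearing in $\eta^{\rm step}$ or $\eta^{\rm win}$ has the form

$$\langle g,v\rangle=\sum_K(g_K,v)_K+\sum_F(g_F,v)_F. \tag{6.1}$$

Here $K$ and $F$ run over the elements and interior faces of the overlay $\mathcal T$ of the meshes involved, and $g_K,g_F$ are polynomials of degree at most $p$. With $\varepsilon_F:=\min\{h_F,\sqrt\sigma\}$, define

$$m_K:=\min\{1,h_K^2/\sigma\},\qquad m_F:=\varepsilon_F^{3/2}/\sigma,\qquad
\mathcal E_1^2:=\sum_Km_K^2\|g_K\|_K^2+\sum_Fm_F^2\|g_F\|_F^2.$$

Let $\mathbb V\subset H_0^1(\Omega)$ be the piecewise linear Lagrange space on $\mathcal T$. Let $z\in\mathbb V$ solve

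$$b(z,v):=(z,v)+\sigma^2\sum_Fh_F^{-1}([\partial_nz],[\partial_nv])_F=\langle g,v\rangle\qquad\text{for all }v\in\mathbb V, \tag{6.2}$$

where $[\partial_nv]$ is the sum of the two outward normal derivatives on $F$. Set $\mathcal E_2:=b(z,z)^{1/2}$.

The weights and cut-off functions below adapt Verfürth's technique for reaction-diffusion problems [Ver98]. The form $b$ is modelled on $C^0$ interior penalty methods [BS05].

### 6.2. Proposition (two-sided elliptic estimator)

*For all $\sigma>0$ and all $g$ as in (6.1), we have $\|g\|_\sigma\simeq\mathcal E_1+\mathcal E_2$.*

*Proof.* By convexity, $D(A)=H^2\cap H_0^1$ and $|v|_{H^2}\lesssim\|\Delta v\|$ on this space [Gri85]. Writing $|\!|\!|v|\!|\!|:=\|v+\sigma Av\|$, we therefore have

$$\|g\|_\sigma=\sup_{0\ne v\in D(A)}\frac{\langle g,v\rangle}{|\!|\!|v|\!|\!|},\qquad
|\!|\!|v|\!|\!|^2\simeq\|v\|^2+\sigma\|\nabla v\|^2+\sigma^2|v|_{H^2}^2\simeq\|v\|^2+\sigma^2\|\Delta v\|^2.$$

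Let $\omega_K$ and $\omega_F$ be the unions of the elements touching $K$ and $F$. These patches have bounded overlap.

*Step 1: $\|g\|_\sigma\lesssim\mathcal E_1+\mathcal E_2$.* Define $\mathcal Iv\in\mathbb V$ at each interior vertex by evaluating the affine $L_2$-projection of $v$ on one adjacent element. Then $\mathcal I$ reproduces $\mathbb V$, and $\|\mathcal Iv\|_K\lesssim\|v\|_{\omega_K}$. Comparison with the nodal interpolant gives, for $v\in D(A)$,

$$h_K^j|v-\mathcal Iv|_{H^j(K)}\lesssim h_K^2|v|_{H^2(\omega_K)},\qquad j=0,1,2.$$

Consequently $\|v-\mathcal Iv\|_K\lesssim m_K(\|v\|_{\omega_K}+\sigma|v|_{H^2(\omega_K)})$.

On a face with $h_F^2\le\sigma$, the trace inequality gives $\|v-\mathcal Iv\|_F\lesssim m_F\,\sigma|v|_{H^2(\omega)}$. Here $\omega=\omega_K$ for an element $K$ containing $F$. If instead $h_F^2>\sigma$, the multiplicative trace inequality for $v$ and an inverse estimate for $\mathcal Iv$ give

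$$\|v-\mathcal Iv\|_F^2\lesssim h_F^{-1}\|v\|_\omega^2+\|v\|_\omega\|\nabla v\|_\omega\lesssim m_F^2\big(\|v\|_\omega^2+\sigma\|\nabla v\|_\omega^2\big).$$

Since $[\partial_nv]=0$, we also have $b(\mathcal Iv,\mathcal Iv)\lesssim|\!|\!|v|\!|\!|^2$. Hence

$$\langle g,v\rangle=\langle g,v-\mathcal Iv\rangle+b(z,\mathcal Iv)\lesssim(\mathcal E_1+\mathcal E_2)\,|\!|\!|v|\!|\!|.$$

*Step 2: $\mathcal E_1\lesssim\|g\|_\sigma$.* Let $b_K$ be the product of the barycentric coordinates of $K$, and test with $v=\sum_Km_K^2b_K^2g_K\in H_0^2(\Omega)$. This function vanishes on all faces. Since $m_K(1+\sigma h_K^{-2})\le2$, inverse estimates give

$$|\!|\!|v|\!|\!|^2\lesssim\sum_Km_K^2\|g_K\|_K^2\lesssim\langle g,v\rangle.$$

This bounds the element terms by $\|g\|_\sigma$.

For a face $F$, use tangential and normal coordinates $(y,s)$ and put $v_F:=g_F(y)\beta_F(y)\chi(s/\varepsilon_F)$. Here $\beta_F\ge0$ is a scaled smooth bump supported in the concentric half of the inscribed ball of $F$. The function $\chi$ is a fixed smooth cut-off with $\chi(0)=1$. By shape regularity, $\chi$ can be chosen so that $v_F$ is supported in the interior of the union of the two elements sharing $F$. Then

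$$(g_F,v_F)_F\gtrsim\|g_F\|_F^2,\qquad\|v_F\|\lesssim\varepsilon_F^{1/2}\|g_F\|_F,\qquad\|\Delta v_F\|\lesssim\varepsilon_F^{-3/2}\|g_F\|_F.$$

Test with $v=\sum_Fm_F^2v_F$, and write $E^2:=\sum_Fm_F^2\|g_F\|_F^2$. We have $m_F(\varepsilon_F^{1/2}+\sigma\varepsilon_F^{-3/2})\le2$, and $m_F\varepsilon_F^{1/2}\le m_K$ for $F\subset K$. Thus $|\!|\!|v|\!|\!|\lesssim E$ and

$$E^2\lesssim\langle g,v\rangle+\Big|\sum_K(g_K,v)_K\Big|\lesssim\Big(\|g\|_\sigma+\big(\textstyle\sum_Km_K^2\|g_K\|_K^2\big)^{1/2}\Big)E.$$

This bounds the face terms.

*Step 3: $\mathcal E_2\lesssim\|g\|_\sigma$.* We correct $z$ to an element of $D(A)$. With $j_F:=[\partial_nz]|_F$, we have $(\nabla z,\nabla\varphi)=\sum_F(j_F,\varphi)_F$ for all $\varphi\in X$.

Let $O_F$ be the open $ch_F$-neighbourhood of $F$, with $c$ so small that $O_F\cap\Omega\subset\omega_F$. Let $s_F\in H_0^1(O_F\cap\Omega)$ solve $(\nabla s_F,\nabla\varphi)=(j_F,\varphi)_F$ for all $\varphi$ in that space. The Friedrichs and trace inequalities give

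$$h_F^{-1}\|s_F\|+\|\nabla s_F\|\lesssim h_F^{1/2}\|j_F\|_F.$$

Choose $\chi_F\in C_c^\infty(O_F)$ with $\chi_F=1$ on $F$ and $|D^k\chi_F|\lesssim h_F^{-k}$ for $k\le2$. Put $w_F:=\chi_Fs_F$. For $\varphi\in X$,

$$(\nabla w_F,\nabla\varphi)=(j_F,\varphi)_F-(2\nabla\chi_F\cdot\nabla s_F+s_F\Delta\chi_F,\varphi).$$

Therefore $v:=z-\sum_Fw_F$ belongs to $D(A)$, and

$$\sigma^2\|\Delta v\|^2\lesssim\sigma^2\sum_Fh_F^{-1}\|j_F\|_F^2\le\mathcal E_2^2.$$

Let $a_F^2:=\|z\|_{\omega_F}^2+\sigma^2h_F^{-1}\|j_F\|_F^2$, so that $\sum_Fa_F^2\lesssim\mathcal E_2^2$. The inverse estimate $h_F^{3/2}\|j_F\|_F\lesssim\|z\|_{\omega_F}$ yields

$$\|w_F\|+h_F\|\nabla w_F\|\lesssim h_F^{3/2}\|j_F\|_F\lesssim\min\{1,h_F^2/\sigma\}\,a_F.$$

Hence $\|w_F\|_K\lesssim m_Ka_F$ and $\|w_F\|_{F'}\lesssim m_{F'}a_F$ for all elements $K$ and faces $F'$ in $\omega_F$. It follows that $|\!|\!|v|\!|\!|\lesssim\mathcal E_2$ and

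$$\mathcal E_2^2=\langle g,v\rangle+\sum_F\langle g,w_F\rangle\lesssim(\|g\|_\sigma+\mathcal E_1)\,\mathcal E_2.$$

Step 2 completes the proof. ∎

### 6.3. Remark (evaluation)

Theorem 4.5 and Proposition 6.2 together give a fully computable two-sided estimator under arbitrary mesh change. If the meshes involved in an indicator all coincide, then (3.2) gives $z=0$ and no auxiliary problem has to be solved.

On $B\cap I_n$, the running integral of $R$ is a polynomial of degree at most $r_n+1$. So $r_n+2$ right-hand sides in (6.2) suffice there. By Markov's inequality, $2(r_n+1)^2+1$ equispaced samples determine the supremum within a factor of two. At any time, one running integral is stored per dyadic length.

Under parabolic scaling, neither windows nor overlays are needed. Let $g_K$ and $g_F$ now be the element and face parts, on $\mathcal T_n$, of $R^\circ:=\bar f-\pi_n\widehat U'-AU$. Define the classical residual indicator

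$$\eta^{\rm res}:=\max_n\sup_{I_n}\Big(\sum_Kh_K^4\|g_K\|_K^2+\sum_Fh_F^3\|g_F\|_F^2\Big)^{1/2}.$$

### 6.4. Corollary (logarithm-free equivalence)

*Let $p\ge2$ and $r_n\ge1$. Suppose that $h_n^2\le\gamma\delta_n$ for all $n$, where $h_n:=\max_{K\in\mathcal T_n}h_K$. Assume that, for some $\theta\in(0,\frac12]$,*

$$\|v\|_{H^{2+2\theta}(\Omega)}\le C_\theta\|A^{1+\theta}v\|\qquad\text{for }v\in D(A^{1+\theta}). \tag{6.3}$$

*Then*

$$C^{-1}(\eta^{\rm jump}+\eta^{\rm res})-\mathrm{osc}\le\|u-U\|_{L_\infty(I;L_2)}\le C\,\Gamma_\theta\,(\eta^{\rm jump}+\eta^{\rm res})+\mathrm{osc}.$$

*The constant $C$ depends only on the dimension, the shape regularity, $p$, $\gamma$, $\theta$ and $C_\theta$.*

On convex polygons and polyhedra, (6.3) holds for sufficiently small $\theta$; see [Dau88].

*Proof.* We have $R-R^\circ=\ell_n'\,(1-\pi_n)J_n$, so (3.1) gives

$$\delta_n\|R-R^\circ\|\le\|J_n\|. \tag{6.4}$$

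Both $R$ and $R^\circ$ annihilate $\mathbb X_n$. Apply Proposition 6.2 to $R^\circ$ on $\mathcal T_n$ with $\sigma=\delta_n$. Then $\mathcal E_2=0$, and $h_n^2\le\gamma\delta_n$ gives $\delta_nm_K\simeq h_K^2$ and $\delta_nm_F\simeq h_F^{3/2}$. Together with (6.4), this shows

$$\eta^{\rm jump}+\eta^{\rm res}\simeq\eta^{\rm jump}+\eta^{\rm step}.$$

The lower bound now follows from Lemma 4.2.

For $v\in D(A^{1+\theta})$, subtract its Lagrange interpolant in $\mathbb X_n$, using (3.2). Since $p\ge2$, the interpolation estimates, (6.3) and (6.4) give

$$|\langle R,v\rangle|\lesssim h_n^{2\theta}\big(\eta^{\rm res}+h_n^2\|R-R^\circ\|\big)\|v\|_{H^{2+2\theta}}\lesssim\delta_n^\theta(\eta^{\rm res}+\eta^{\rm jump})\|A^{1+\theta}v\|.$$

By duality, $\eta^{\rm low}\lesssim\eta^{\rm res}+\eta^{\rm jump}$. Theorem 5.1 yields the upper bound. ∎

## 7. Optimality

We first show that information from many time steps must be combined before norms are taken. Fix the discretization and $u_0=0$. We say that an estimator has *range $k$* if it is a function of quantities each of which

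- depends only on the restriction of $(U,f)$ to $k$ consecutive time intervals, and
- is unchanged when this restriction changes sign.

This includes all sums, maxima and weighted accumulations of the usual indicators. With any of the standard elliptic estimators, the bound of [GLW21, §5] has range three.

For a finite-dimensional space $\mathbb X\subset X$, define $A_{\mathbb X}:\mathbb X\to\mathbb X$ by $(A_{\mathbb X}v,w)=\langle Av,w\rangle$ for $v,w\in\mathbb X$.

### 7.1. Proposition (estimators of finite range)

*Fix $T$, $k$ and a space $\mathbb X$ that is not invariant under $A$. Let $\mathbb X_n=\mathbb X$ and $r_n\ge1$, and take $N=m(k+1)$ uniform steps of length $\tau$. There are two problems with $u_0=0$, $f=\Pi f$ and $\mathrm{osc}=0$ for which every estimator of range $k$ takes the same value, while their errors satisfy*

$$M_+\ge c\,\tau^{-1/2}M_-.$$

*The constant $c>0$ is independent of $m$.*

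Every nonzero Lagrange space in §6 satisfies the hypothesis, since it contains no eigenfunction of the Laplacian.

*Proof.* Choose $\psi\in\mathbb X$ with $g:=A_{\mathbb X}\psi-A\psi\ne0$. For $i=0,\dots,m-1$, let $\varphi_i$ be the piecewise linear hat function of height one supported on $[t_{i(k+1)},t_{i(k+1)+2}]$. Put

$$c_\pm:=\sum_i(\pm1)^i\varphi_i,\qquad U_\pm:=c_\pm\psi,\qquad f_\pm:=c_\pm'\psi+c_\pm A_{\mathbb X}\psi.$$

Then $U_\pm$ is the DG solution for $f_\pm$, it has no jumps, and $R=c_\pm g$. Any $k$ consecutive intervals carry at most one of the hats. On them, the two pairs $(U_\pm,f_\pm)$ therefore agree up to sign, so the estimator values coincide.

By (4.1), $e_\pm(t)=\int_0^tc_\pm(s)S(t-s)g\,ds$. Since $c_+\ge0$ and $\int_Ic_+\,dt=T/(k+1)$, the spectral theorem gives

$$M_+\ge\|e_+(T)\|\ge\frac T{k+1}\|S(T)g\|>0.$$

On the other hand, $|c_-|\le1$ and $|\int_0^tc_-\,ds|\le\tau$. Estimating both directly and after integration by parts, we obtain

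$$\Big|\int_0^t\exp(-\lambda(t-s))c_-(s)\,ds\Big|\le\min\{1/\lambda,2\tau\}\le(2\tau/\lambda)^{1/2}.$$

Thus $M_-\le\sqrt{2\tau}\,\|A^{-1/2}g\|$. ∎

An upper bound of finite range must therefore overestimate $M_-$ by at least $c\tau^{-1/2}$. In the same example, with bounded degrees, (4.4) loses at most a factor $C\sqrt{\log N}$.

### 7.2. Proposition (sharpness of the logarithm)

*Let $A=-\partial_x^2$ on $(0,\pi)$ with Dirichlet conditions, and let $T=1$ and $\lambda_1=1$. Take $N=4^m$ uniform steps with $r_n=0$, so that $L=\log(2N)$. For a suitable fixed space $\mathbb X$, there are two problems with $\mathrm{osc}=0$, $R=0$ and $\|J_n\|=1$ for all $n$. The error of the first is at most $2$, and that of the second is at least $\frac38\exp(-1)\sqrt m$.*

*Proof.* Let $\phi_k$ be the normalized eigenfunction with eigenvalue $k^2$, and let $\mathbb X:=\operatorname{span}\{\phi_1,\dots,\phi_{2^m}\}$. Given jumps $J_n\in\mathbb X$, define $u_0:=0$, $U|_{I_n}:=J_1+\dots+J_n$ and $f:=\widehat U'+AU$. Then $U$ is the DG solution, $f=\Pi f$ and $R=0$. By (4.1), $\hat e$ is driven by $\ell_nAJ_n$, where $\ell_n\ge0$ has mean $\frac12$.

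If $J_n=\phi_1$ for all $n$, then $\widehat M\le1$ and $M\le2$.

For the second problem, take $J_n=\phi_{2^j}$ whenever $I_n\subset[1-4^{-j},1-4^{-j-1}]$, for $0\le j<m$, and take $J_N=\phi_{2^m}$. On the $j$-th of these intervals, $4^j(1-s)\le1$. Hence

$$(e(1),\phi_{2^j})=(\hat e(1),\phi_{2^j})\ge4^j\exp(-1)\cdot\tfrac12\cdot\tfrac34\,4^{-j}=\tfrac38\exp(-1).$$

Summing the squares over $0\le j<m$ proves the claim. ∎

In both problems $\eta=1$, so $\sqrt L$ in (4.4) cannot be replaced by $o(\sqrt L)$. The same gap is unavoidable for any estimator that depends only on $R$ and the numbers $\|J_n\|$. The example also shows that Theorem 5.1 fails for $r_n=0$.

## 8. Conclusions

Integrating the elliptic residual over dyadic windows yields an $L_\infty(I;H)$-estimator for fully discrete $hp$-DG timestepping that is reliable and efficient without restrictions on the discretization. Estimators of finite range cannot have this property with only a logarithmic loss. The remaining factor $\sqrt L$ is sharp for our estimator, and it disappears under the hypotheses of Corollary 6.4.

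The abstract constants are absolute. Those of the finite element realization depend on the spatial degree, and that realization requires a convex domain. We have not addressed the removal of these two restrictions.
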